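\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\DeclareMathOperator\Hilb{Hilb}
\DeclareMathOperator\bx{box}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ord{ord}

\begin{document}

\title[Counting smooth monomial points]{Counting smooth monomial points on the Hilbert scheme of three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the generating series of the monomial ideals that are smooth points of $\Hilb^d(\mb{A}^3)$, a problem posed by Jelisiejew, Ramkumar and Sammartano. The answer is an explicit sum of products indexed by pairs of partitions, obtained from a normal form for chains of links. We also prove a three-term asymptotic formula for the coefficients. It shows that almost all smooth monomial points lie in a coordinate plane.
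\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{Fo68}, Fogarty proved that the Hilbert scheme of $d$ points in the plane is smooth. Its torus-fixed points are the monomial ideals of colength $d$, so their number $p(d)$ is given by Euler's product
\[
P(q)=\sum_{d\geq 0}p(d)q^d=\prod_{i\geq 1}\frac{1}{1-q^i}.
\]
In three variables the monomial ideals correspond to plane partitions, and they are counted by MacMahon's product $\prod_{i\geq 1}(1-q^i)^{-i}$; see \cite{An76}.

But $\Hilb^d(\mb{A}^3)$ is singular for $d\geq 4$, and so it is natural to ask for the number $s(d)$ of monomial ideals at which it is smooth. There are now good criteria for recognizing these ideals. Huibregtse \cite{Hu05} describes them recursively as ``compound boxes.'' Jelisiejew, Ramkumar and Sammartano \cite{JRS} give a test in terms of the socle, and show that the smooth monomial points are exactly the monomial ideals in the linkage class of a complete intersection (the \emph{licci} ones). Huneke and Ulrich \cite{HU07} had earlier found an algorithm deciding the latter property. Much less is known about the count. In \cite[\S1.4.2]{JRS} the values $s(1),\ldots,s(14)$ are computed to be
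\begin{equation}\label{eq:data}
1,\ 3,\ 6,\ 12,\ 21,\ 36,\ 58,\ 91,\ 138,\ 204,\ 300,\ 417,\ 597,\ 816,
\end{equation}
and the authors ask for a closed formula for
\[
S(q)=\sum_{d\geq 0}s(d)q^d,
\]
as a first step toward refining MacMahon's product by the dimension of the tangent space.

In this paper we give an explicit formula for $S(q)$. We show that smooth monomial points are in bijection with triples of partitions $(\lambda,\mu,\nu)$ of equal length satisfying a condition on consecutive parts, and that the colength of the ideal is the cubic form $\sum_i(-1)^{i-1}\lambda_i\mu_i\nu_i$. The sum over $\nu$ can then be carried out, and it leaves
\[
S(q)=1+\sum_{(\lambda,\mu)}\ \frac{\prod_{j\in U}q^{A_j}}{\prod_{j\notin Z}(1-q^{A_j})},
\qquad A_j=\sum_{i\leq j}(-1)^{i-1}\lambda_i\mu_i,
\]
where $U$ and $Z$ are sets of indices read off from the descents of $\lambda$ and $\mu$ (Theorem~\ref{thm:series}). This is a multiple series. We do not obtain a single infinite product like MacMahon's, and we do not count singular points by the dimension of their tangent spaces.

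The bijection also determines the growth of $s(d)$. Writing $\nabla p(d)=p(d)-p(d-1)$, we prove in Theorem~\ref{thm:asymptotic} that
\[
s(d)=3\,p(d)+6\,\nabla p(d)+33\,\nabla^2p(d)+O\big(d^{-5/4}p(d)\big).
\]
The term $3p(d)$ is accounted for by the ideals containing a variable, that is, by Fogarty's theorem. So these ideals make up a proportion tending to $1$ of all smooth monomial points. The data \eqref{eq:data} point the other way: the ratio $s(d)/p(d)$ increases throughout that range and exceeds $6$ at $d=14$.

We recall the needed facts on monomial links and construct the bijection in \S\ref{sec:construction}. In \S\ref{sec:series} we derive the generating series, write out its first summands, and compute the Euler characteristic of the smooth locus of $\Hilb^d(X)$ for any smooth complex threefold $X$. In \S\ref{sec:layers} we describe the plane sections of a smooth staircase, and in \S\ref{sec:asymptotics} we use this description to prove the asymptotic formula.

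\section{The general construction}\label{sec:construction}

We work in $\Bbbk[x,y,z]$ for an arbitrary field $\Bbbk$, and we identify monomials with points of $\mb{N}^3$, where $\mb{N}=\{0,1,\ldots\}$. Vectors are ordered coordinatewise. A \emph{staircase} is a finite subset $E\subset\mb{N}^3$ that is closed downward. The monomials outside $E$ span an ideal $I_E$ of colength $|E|$. We call $E$ \emph{smooth} if $I_E$ is a smooth point of $\Hilb^{|E|}(\mb{A}^3)$. The empty staircase counts as smooth, so $s(0)=1$.

The only input from geometry is the following.

\begin{thm}[{\cite[Theorem 1.3]{JRS}; see also \cite{Hu05}}]\label{thm:JRS}
For a nonempty staircase $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is smooth.
\item $I_E$ is licci.
\item $E$ has no \emph{singularizing triple}, that is, no three maximal elements $u,v,w$ with
\[
u_1>v_1,w_1,\qquad v_2>u_2,w_2,\qquad w_3>u_3,v_3.
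\]
\end{enumerate}
\end{thm}

For $B=(a,b,c)\in\mb{N}^3$, let $[B]=\{u\in\mb{N}^3: u_1<a,\ u_2<b,\ u_3<c\}$ and $\vol B=abc$. We write $\bx(E)$ for the smallest $B$ with $E\subseteq[B]$, so that $\bx(\emptyset)=0$. Put $\mathbf{1}=(1,1,1)$. If $B\geq\mathbf{1}$ and $E\subseteq[B]$, define the staircase
\[
E^B=\{B-\mathbf{1}-u : u\in[B]\setminus E\}.
\]
Clearly $(E^B)^B=E$ and $|E^B|=\vol B-|E|$. This operation is a link:
\begin{equation}\label{eq:link}
I_{E^B}=(x^a,y^b,z^c):I_E.
\end{equation}
Indeed, a monomial $u\in[B]$ lies in the right side if and only if every $v\leq B-\mathbf{1}-u$ lies in $E$, which means that $B-\mathbf{1}-u\in E$.

Following Huneke and Ulrich \cite{HU07}, we link repeatedly by the smallest available pure powers. Given $E\neq\emptyset$, put
\begin{equation}\label{eq:descent}
E_1=E,\qquad B_i=\bx(E_i),\qquad E_{i+1}=E_i^{B_i},
\end{equation}
and stop if the empty staircase is reached. Our aim is to determine exactly which sequences $B_1,B_2,\ldots$ arise from smooth staircases.

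\begin{definition}\label{def:admissible}
A \emph{chain} of length $\ell\geq 1$ is a sequence $B_1\geq\cdots\geq B_\ell\geq\mathbf{1}$ in $\mb{N}^3$. We set $B_{\ell+1}=0$, and we define the \emph{descent sets}
\[
D_i=\{k\in\{1,2,3\} : (B_i)_k>(B_{i+1})_k\},\qquad 1\leq i\leq\ell.
\]
The chain is \emph{admissible} if
\begin{equation}\label{eq:admissible}
D_i\not\subseteq\{k\}\quad\text{for all $i<\ell$ and all $k\in D_{i+1}$.}
\end{equation}
\end{definition}

\begin{remark}\label{rem:nonempty}
In an admissible chain, $D_i=\emptyset$ would force $D_{i+1}=\emptyset$, whereas $D_\ell=\{1,2,3\}$. Hence all descent sets are nonempty. So admissibility says that some side of the box shrinks at every step, and that a side which shrinks alone does not shrink at the next step.
\end{remark}

For $B\geq\mathbf{1}$, let $\omega_k(B)$ be the corner of $[B]$ whose $k$-th coordinate is $0$ and whose other two coordinates are as large as possible.

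\begin{lem}\label{lem:corner}
Let $E\subseteq[B]$. Then $\omega_k(B)\in E$ if and only if $\bx(E^B)_k<B_k$.
\end{lem}
\begin{proof}
The point $B-\mathbf{1}-\omega_k(B)$ is the last point of $[B]$ on the $k$-th axis. It belongs to $E^B$ if and only if $\bx(E^B)_k=B_k$, and also if and only if $\omega_k(B)\notin E$.
\end{proof}

\begin{thm}\label{thm:bijection}
The process \eqref{eq:descent} stops if and only if $E$ is smooth. It gives a bijection between nonempty smooth staircases and admissible chains, under which
\begin{equation}\label{eq:volume}
|E|=\sum_{i=1}^{\ell}(-1)^{i-1}\vol B_i.
\end{equation}
\end{thm}
\begin{proof}
The first assertion is essentially contained in \cite{HU07} and \cite{JRS}; we include the argument. If $E_{\ell+1}=\emptyset$, then $I_{E_\ell}$ is a complete intersection. Thus $I_E$ is licci by \eqref{eq:link}, and $E$ is smooth.

If the process never stops, then $B_i=B_{i+1}$ for some $i$. By Lemma~\ref{lem:corner}, $E_i$ contains none of the corners $\omega_k(B_i)$. Hence no point of $E_i$ has two coordinates which are both as large as possible in $[B_i]$. For each $k$, choose a maximal element of $E_i$ with $k$-th coordinate $(B_i)_k-1$. These three elements form a singularizing triple. By Theorem~\ref{thm:JRS}, $I_{E_i}$ is not licci. Therefore $I_E$ is not licci, and $E$ is not smooth.

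If the process stops, then $E$ is recovered from its chain by
\begin{equation}\label{eq:ascent}
E_{\ell+1}=\emptyset,\qquad E_i=E_{i+1}^{B_i}.
\end{equation}
This proves injectivity and \eqref{eq:volume}. Now take an arbitrary chain and define the $E_i$ by \eqref{eq:ascent}. The chain comes from a smooth staircase if and only if $\bx(E_i)=B_i$ for all $i$. We must show that this is equivalent to admissibility.

The equality $\bx(E_i)=B_i$ holds for $i=\ell$ and $i=\ell+1$. Let $i<\ell$, and suppose it holds for $i+1$ and $i+2$. By Lemma~\ref{lem:corner},
\[
\bx(E_i)_k<(B_i)_k\iff\omega_k(B_i)\in E_{i+1}.
\]
If $D_i\not\subseteq\{k\}$, then $\omega_k(B_i)$ lies outside $[B_{i+1}]$, and hence outside $E_{i+1}$. If $D_i\subseteq\{k\}$, then $\omega_k(B_i)=\omega_k(B_{i+1})$. By Lemma~\ref{lem:corner} again, this point lies in $E_{i+1}$ if and only if $\bx(E_{i+2})_k<(B_{i+1})_k$, that is, if and only if $k\in D_{i+1}$. Thus $\bx(E_i)=B_i$ exactly when \eqref{eq:admissible} holds at the index $i$. Descending induction on $i$ finishes the proof.
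\end{proof}

\begin{example}
The ideal $(x^2,xy,xz,y^2,z^2)$ has chain $(2,2,2),(1,2,2),(1,1,1)$. The descent sets are $\{1\},\{2,3\},\{1,2,3\}$ and the colength is $8-4+1=5$. The chain $(2,2,2),(1,2,2)$ is not admissible: \eqref{eq:ascent} produces the staircase $[(1,2,2)]$, whose box is smaller than $(2,2,2)$. Finally, $(x,y,z)^2$ is linked to itself by $(x^2,y^2,z^2)$, so for this ideal the process does not stop.
\end{example}

\section{The generating series}\label{sec:series}

\subsection{The formula}
Write a chain as $B_i=(\lambda_i,\mu_i,\nu_i)$, so that $\lambda,\mu,\nu$ are partitions with exactly $\ell$ parts. Since \eqref{eq:volume} is linear in $\nu$, the sum over $\nu$ is a product of geometric series.

To record the result, let $\lambda,\mu$ be partitions with the same number $\ell\geq 1$ of parts, and put $\lambda_{\ell+1}=\mu_{\ell+1}=0$. For $1\leq j\leq\ell$, let $C_j\subseteq\{1,2\}$ contain $1$ when $\lambda_j>\lambda_{j+1}$ and contain $2$ when $\mu_j>\mu_{j+1}$. Define
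\begin{align*}
A_j&=\lambda_1\mu_1-\lambda_2\mu_2+\cdots+(-1)^{j-1}\lambda_j\mu_j,\\
Z&=\{j+1 : j<\ell,\ C_j=\emptyset\},\\
U&=\{\ell\}\cup\{j<\ell : C_j\subseteq\{k\}\text{ for some }k\in C_{j+1}\}.
\end{align*}

\begin{thm}\label{thm:series}
The generating series of the smooth monomial points of $\Hilb^d(\mb{A}^3)$ is
\begin{equation}\label{eq:series}
S(q)=1+\sum_{\ell\geq 1}\ \sum_{(\lambda,\mu)}\ \frac{\prod_{j\in U}q^{A_j}}{\prod_{j\in\{1,\ldots,\ell\}\setminus Z}(1-q^{A_j})},
\end{equation}
where the inner sum is over all pairs of partitions with exactly $\ell$ parts such that $U\cap Z=\emptyset$.
\end{thm}
\begin{proof}
Fix $\lambda$ and $\mu$. Put $n_j=\nu_j-\nu_{j+1}$, where $\nu_{\ell+1}=0$. The partitions $\nu$ with $\ell$ parts correspond to the vectors $n\in\mb{N}^\ell$ with $n_\ell>0$, and \eqref{eq:volume} becomes $|E|=\sum_jn_jA_j$. The descent set $D_j$ is $C_j$ if $n_j=0$ and $C_j\cup\{3\}$ otherwise.

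For $k=3$, condition \eqref{eq:admissible} says that $n_{j+1}=0$ whenever $C_j=\emptyset$. For $k\in\{1,2\}$, it says that $n_j>0$ whenever $k\in C_{j+1}$ and $C_j\subseteq\{k\}$. So the admissible chains with the given $\lambda$ and $\mu$ correspond to the vectors $n\in\mb{N}^\ell$ which vanish on $Z$ and are positive on $U$. Such vectors exist exactly when $U\cap Z=\emptyset$.

We check that $A_j>0$ for $j\notin Z$. The products $\lambda_i\mu_i$ are weakly decreasing. If $j$ is odd, then $A_j\geq\lambda_j\mu_j>0$. If $j$ is even, then $A_j\geq\lambda_{j-1}\mu_{j-1}-\lambda_j\mu_j$, which is positive because $C_{j-1}\neq\emptyset$. Summing $q^{\sum n_jA_j}$ over $n$ and applying Theorem~\ref{thm:bijection} gives \eqref{eq:series}.
\end{proof}

\subsection{The first summands}
For $\ell=1$ we have $U=\{1\}$ and $Z=\emptyset$. The contribution is
\[
\sum_{a,b\geq 1}\frac{q^{ab}}{1-q^{ab}}=q+3q^2+3q^3+6q^4+\cdots,
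\]
which counts complete intersections. For $\ell=2$, the condition $U\cap Z=\emptyset$ says that $C_1\neq\emptyset$, and then $1\in U$ exactly when $|C_1|=1$. The contribution is
\[
\sum_{\substack{a>a'\geq 1\\ b>b'\geq 1}}\frac{q^{ab-a'b'}}{(1-q^{ab})(1-q^{ab-a'b'})}
+2\sum_{\substack{a>a'\geq 1\\ b\geq 1}}\frac{q^{(2a-a')b}}{(1-q^{ab})(1-q^{(a-a')b})}
=3q^3+6q^4+\cdots.
\]
Together these give the first four entries of \eqref{eq:data}.

\subsection{Euler characteristics}
The usual passage from $\mb{A}^3$ to an arbitrary threefold, as in \cite{Ch96}, also applies to the smooth locus.

\begin{cor}
Let $X$ be a smooth quasi-projective complex threefold, and let $H_d\subseteq\Hilb^d(X)$ be the set of smooth points. Then
\[
\sum_{d\geq 0}\chi(H_d)q^d=S(q)^{\chi(X)},
\]
with $S(q)$ given by \eqref{eq:series}.
\end{cor}
\begin{proof}
Let $V_d$ be the set of smooth points of $\Hilb^d(\mb{A}^3)$ supported at the origin. It is locally closed and stable under the torus, so $\chi(V_d)=s(d)$. Analytically near a subscheme, the Hilbert scheme is the product of the Hilbert schemes at its connected components. Hence the fiber of $H_d\to\operatorname{Sym}^dX$ over $\sum d_ix_i$, with the $x_i$ distinct, is $\prod V_{d_i}$. The space of $k$ distinct ordered points of $X$ has Euler characteristic $k!\binom{\chi(X)}{k}$. Stratifying by the size $k$ of the support, we find that the left side is $\sum_k\binom{\chi(X)}{k}(S(q)-1)^k$.
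\end{proof}

\section{Layers of a smooth staircase}\label{sec:layers}

The \emph{layers} of $E$ in the third direction are the sets
\[
E[k]=\{(i,j)\in\mb{N}^2:(i,j,k)\in E\},\qquad k\geq 0.
\]
They form a decreasing sequence of Young diagrams. Layers in the other two directions are defined in the same way, and everything below applies to each direction.

Suppose that $B=(a,b,c)=\bx(E)$ and $F=E^B$. For a diagram $\sigma$ inside the $a\times b$ rectangle, write $\sigma^*$ for its complement in that rectangle, turned through a half-turn. Then
\begin{equation}\label{eq:layers}
E[k]=F[c-1-k]^*\qquad(0\leq k<c).
\end{equation}
We draw two consequences. The first is that a smooth staircase has few distinct layers in a suitable direction.

\begin{lem}\label{lem:few}
Let $E\neq\emptyset$ be smooth. The number of distinct nonempty layers of $E$ in direction $k$ is $\#\{i:k\in D_i\}$. For at least one $k$, this number is at most $(6|E|)^{1/3}$.
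\end{lem}
\begin{proof}
For the first claim we may take the third direction. The number in question is $J(E)=\#\{m\geq 0:E[m]\neq E[m+1]\}$. The index $m=c-1$ always counts toward $J(E)$. It counts toward $J(F)$ exactly when $3\notin D_1$. By \eqref{eq:layers}, the indices $m\leq c-2$ contribute equally to $J(E)$ and $J(F)$. So $J(E)-J(F)$ is $1$ if $3\in D_1$ and $0$ otherwise, and the claim follows by induction on $\ell$.

Let $n$ be the smallest of the three numbers, so that $n\leq\ell$. For $i\leq n$, each coordinate of $B_i$ decreases at least $n-i+1$ times on the way to $B_{\ell+1}=0$, and is therefore at least $n-i+1$. Since $D_i\neq\emptyset$, we get $\vol B_i-\vol B_{i+1}\geq(n-i+1)^2$. Grouping the terms of \eqref{eq:volume} in pairs gives
\[
|E|\geq n^2+(n-2)^2+(n-4)^2+\cdots=\frac{n(n+1)(n+2)}{6}\geq\frac{n^3}{6}.\qedhere
\]
\end{proof}

The second consequence is that one layer determines each of the others up to two parameters. For $u\in\mb{N}^2$, let $Q_u=u+\mb{N}^2$ be the quadrant with vertex $u$. By a \emph{rectangle} we mean a rectangular Young diagram, possibly empty.

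\begin{prop}\label{prop:layer}
Let $E\neq\emptyset$ be smooth. There is a nonempty layer $\sigma=E[m]$ such that each $E[k]$ with $k>m$ has the form $\sigma\setminus Q_u$, and each $E[k]$ with $k<m$ has the form $\sigma\cup R$ for a rectangle $R$.
\end{prop}
\begin{proof}
We use induction on $\ell$. If $\ell=1$, then $E$ is a box and we take $m=0$. Otherwise let $\tau=F[m']$ be the layer provided for $F=E^B$. Put $m=c-1-m'$ and $\sigma=\tau^*=E[m]$. The operation $*$ takes a diagram of the form $\tau\setminus Q_u$ to one of the form $\sigma\cup R$, and one of the form $\tau\cup R$ to one of the form $\sigma\setminus Q_u$. By \eqref{eq:layers}, the layers $E[k]$ with $k<c$ have the required form. Those with $k\geq c$ equal $\sigma\setminus Q_0$.

If $\sigma$ happens to be empty, then all layers of $E$ are rectangles, and we replace $\sigma$ by the last nonempty one.
\end{proof}

We will also need a partial converse.

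\begin{lem}\label{lem:converse}
If every layer of a staircase $E$ has the form $E[0]\setminus Q_u$, then $E$ is smooth.
\end{lem}
\begin{proof}
Suppose that $u,v,w$ is a singularizing triple, and write $E[w_3]=E[0]\setminus Q_{(i,j)}$. As $(w_1,w_2)\notin Q_{(i,j)}$, we may assume by symmetry that $w_1<i$. The point $(w_1,w_2+1)$ is then outside $Q_{(i,j)}$. It is not in $E[w_3]$, since $w$ is maximal, so it is not in $E[0]$.

On the other hand, $v$ is maximal and $v_3<w_3$, so $(v_1,v_2)$ lies in $E[0]\setminus E[w_3]\subseteq Q_{(i,j)}$. Thus $v_1\geq i>w_1$. Since also $v_2>w_2$, we get $(w_1,w_2+1)\in E[0]$, a contradiction.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:asymptotics}

\begin{thm}\label{thm:asymptotic}
As $d\to\infty$,
\[
s(d)=3\,p(d)+6\,\nabla p(d)+33\,\nabla^2p(d)+O\big(d^{-5/4}p(d)\big).
\]
In particular,
\[
\frac{s(d)}{3p(d)}=1+\pi\sqrt{\frac{2}{3d}}+O\Big(\frac1d\Big)
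\qquad\text{and}\qquad
s(d)\sim\frac{\sqrt3}{4d}\,e^{\pi\sqrt{2d/3}}.
\]
\end{thm}

From the analytic theory of partitions we use the following standard consequences of the Hardy--Ramanujan--Rademacher formula and the transformation law for $P$; see \cite[Chapter 5]{An76}. First, $p(d)\sim e^{\pi\sqrt{2d/3}}/(4\sqrt3\,d)$, and for fixed $k$,
\begin{equation}\label{eq:differences}
\nabla p(d)=p(d)\Big(\frac{\pi}{\sqrt{6d}}+O(d^{-1})\Big),\qquad\nabla^kp(d)=O\big(d^{-k/2}p(d)\big).
\end{equation}
Second, $P(e^{-t})\sim\sqrt{t/2\pi}\,e^{\pi^2/(6t)}$ as $t\to 0^+$, and hence
\begin{equation}\label{eq:saddle}
e^{td}P(e^{-t})=O\big(d^{3/4}p(d)\big)\qquad\text{for }t=\pi/\sqrt{6d}.
\end{equation}

For a diagram $\sigma$, let $\sigma_i$ be the length of its $i$-th row, meaning the set of its cells with first coordinate $i-1$. Let $\sigma'_j$ be the length of its $j$-th column.

We say that a nonempty diagram $\tau$ is an \emph{extra layer} for $\sigma$ in the following two cases, and we assign it an \emph{order}.
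\begin{itemize}
\item If $\tau=\sigma\setminus Q_{(i,j)}$ with $(i,j)\in\sigma\setminus\{0\}$, then $\ord\tau=\min(i+j,4)$. We call $(i,j)$ the \emph{mark} of $\tau$. It is the least element of $\sigma\setminus\tau$.
\item If $\tau=\sigma\cup R$ for a rectangle $R$, possibly with $\tau=\sigma$, then $\ord\tau=4$.
\end{itemize}
The order of a multiset of extra layers is the sum of the orders of its members.

By Proposition~\ref{prop:layer}, the nonempty layers of a smooth staircase in any direction consist of a diagram $\sigma$ and a multiset of extra layers for $\sigma$. Together with the direction, these data determine the staircase. We will count the staircases given by multisets of order at most $3$, and then show that the rest are negligible.

\subsection{Order at most three}
Let $s_{\leq 3}(d)$ be the number of staircases of size $d$ which, in some direction, are given by a diagram $\sigma$ and a multiset of order at most $3$. For such a staircase $\sigma$ is the bottom layer, so all of them are smooth by Lemma~\ref{lem:converse}.

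\begin{lem}\label{lem:main}
We have $s_{\leq 3}(d)=3p(d)+6\nabla p(d)+33\nabla^2p(d)+O(d^{-3/2}p(d))$.
\end{lem}
\begin{proof}
A staircase of this kind has at most four nonempty layers in the given direction. If it arises in two directions, then two sides of its box are at most $4$, and the number of such staircases is polynomially bounded in $d$. So we may count in one direction and multiply by $3$.

Two extra layers with marks are nested exactly when their marks are comparable. The marks therefore form a chain in $\mb{N}^2$. The table below lists, up to transposition, all chains of order at most $3$. Its last column is the sum of $q^{|\sigma|+\sum_u|\sigma\setminus Q_u|}$ over the diagrams $\sigma$ containing the marks $u$, up to a Laurent series with polynomially bounded coefficients.
\[
\begin{array}{c|l|c|l}
\text{order}&\text{marks}&\text{copies}&\text{series}\\ \hline
0&\text{none}&1&P\\
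1&(1,0)&2&(1-q)P\\
2&(1,0),(1,0)&2&(1-q)(1-q^2)P\\
2&(2,0)&2&(1-q)(1-q^3)P\\
2&(1,1)&1&q^{-2}(1-q)^2P\\
3&(1,0),(1,0),(1,0)&2&(1-q)(1-q^2)(1-q^3)P\\
3&(2,0),(1,0)&2&(1-q)(1-q^2)(1-q^4)P\\
3&(3,0)&2&(1-q)(1-q^3)(1-q^5)P\\
3&(1,1),(1,0)&2&q^{-3}(1-q)^2(1-q^2)P\\
3&(2,1)&2&q^{-4}(1-q)^2(1-q^3)P
\end{array}
\]
To verify the table, note first that only polynomially many diagrams of size at most $d$ omit a given cell. So the requirement that $\sigma$ contain the marks can be ignored.

If the marks are $(i_1,0),\ldots,(i_n,0)$, then a column of $\sigma$ of length $h$ contributes $f(h)=h+\sum_m\min(h,i_m)$ to the exponent. The series is thus $\prod_{h\geq 1}(1-q^{f(h)})^{-1}$. As $f$ is strictly increasing, this is $P$ multiplied by $\prod(1-q^e)$, where $e$ runs over the positive integers that are not values of $f$. This accounts for all but three rows.

For the marks $(1,1)$ and for the marks $(1,1),(1,0)$, the first row of $\sigma$ is counted $k=2$ and $k=3$ times respectively, and any other row of length $h$ contributes $h+1$. Summing over the length $w$ of the first row gives
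\[
G_k=\sum_{w\geq 1}\frac{q^{kw}}{(1-q^2)\cdots(1-q^{w+1})}
=q^{-k}(1-q)\sum_{m\geq 2}\frac{q^{km}}{(1-q)\cdots(1-q^m)}.
\]
By Euler's identity \cite[Corollary 2.2]{An76}, the last sum extended to all $m\geq 0$ equals $(1-q)\cdots(1-q^{k-1})P$. The terms with $m=0,1$ have bounded coefficients. For the mark $(2,1)$, the first two rows are counted twice. Summing over the length of the second row and the excess of the first row over it gives $G_4/(1-q^2)$. This completes the table.

Modulo $(1-q)^3$ in $\mb{Z}[q^{\pm1}]$, the factors multiplying $P$ add up to
\[
1+2(1-q)+(2\cdot 2+2\cdot 3+1)(1-q)^2=1+2(1-q)+11(1-q)^2.
\]
Multiplying by $3$ and using \eqref{eq:differences} with $k=3$ proves the lemma.
\end{proof}

\subsection{Order at least four}
For the rest of the proof, $d$ is large and
\[
t=\frac{\pi}{\sqrt{6d}},\qquad q=e^{-t},\qquad L=\Big\lfloor\frac{1}{4t}\Big\rfloor.
\]
All implied constants are absolute. We weight a diagram $\sigma$ by $q^{|\sigma|}$, as in Fristedt's model of random partitions \cite{Fr93}. Since $\sigma_m$ is the number of columns of length at least $m$, we have
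\begin{equation}\label{eq:moment}
\sum_\sigma q^{|\sigma|+m\sigma_m}=P(q)\prod_{h\geq m}\frac{1-q^h}{1-q^{h+m}}=P(q)\prod_{h=m}^{2m-1}(1-q^h)\leq(2mt)^mP(q).
\end{equation}

Call $\sigma$ \emph{wide} if it contains the $L\times L$ square, that is, if $\sigma_L\geq L$. For $|\sigma|\leq d$, let $\mathcal{T}(\sigma)$ be the set of extra layers for $\sigma$ of size at most $d$. It has at most $2(d+1)^2$ elements.

\begin{lem}\label{lem:narrow}
The number of staircases of size $d$ given by a diagram $\sigma$ that is not wide, together with a multiset having at most $(6d)^{1/3}$ distinct members, is $O(e^{-\delta\sqrt d}p(d))$ for some $\delta>0$.
\end{lem}
\begin{proof}
If $|\sigma|\leq d$ and $\sigma_L<L$, then $q^{|\sigma|+L\sigma_L}\geq q^{d+L^2}$. By \eqref{eq:moment} with $m=L$, the number of such $\sigma$ is at most
\[
q^{-d}P(q)\,(2Lt\,e^{Lt})^L\leq q^{-d}P(q)\Big(\frac{e^{1/4}}{2}\Big)^L\leq q^{-d}P(q)\Big(\frac23\Big)^L.
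\]
Each member of the multiset lies in $\mathcal{T}(\sigma)$ and has multiplicity at most $d$. So for each $\sigma$ there are at most $\exp(O(d^{1/3}\log d))$ multisets. Since $L$ has the order of $\sqrt d$, the claim follows from \eqref{eq:saddle}.
\end{proof}

\begin{lem}\label{lem:wide}
The number of staircases of size $d$ given by a wide diagram $\sigma$ and a multiset of order at least $4$ is $O(d^{-5/4}p(d))$.
\end{lem}
\begin{proof}
Fix a wide $\sigma$ with $|\sigma|\leq d$, and put $r=\min(\sigma_4,\sigma'_4)$. For $\tau\in\mathcal{T}(\sigma)$, set $m(\tau)=\min(\max(i,j),L)$ if $\tau$ has mark $(i,j)$, and set $m(\tau)=L$ if $\tau\supseteq\sigma$. We claim that
\begin{equation}\label{eq:size}
|\tau|\geq r\ord\tau+\gamma(\tau),\qquad\text{where }\gamma(\tau)=(L-4)\max(m(\tau)-4,0)-4.
\end{equation}
Indeed, $\tau$ contains the first $i'$ rows and the first $j'$ columns of $\sigma$ for some $i',j'$ with $i'+j'=\ord\tau\leq 4$. Each of these has at least $r$ cells, and they overlap in $i'j'\leq 4$ cells. In addition, $\tau$ contains the first $m(\tau)$ rows or the first $m(\tau)$ columns of the $L\times L$ square. These supply $(L-4)\max(m(\tau)-4,0)$ cells with both coordinates at least $4$, none of which has been counted yet. This proves \eqref{eq:size}.

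There are at most $2m+1$ marks with $\max(i,j)=m$, and $(L-4)t\to 1/4$. Therefore
\[
\Gamma:=\sum_{\tau\in\mathcal{T}(\sigma)}q^{\gamma(\tau)}
\leq q^{-4}\Big(\sum_{m\geq 1}(2m+1)q^{(L-4)\max(m-4,0)}+2(d+1)^2q^{(L-4)^2}\Big)=O(1),
\]
uniformly in $\sigma$. Every $\tau$ contains the first row or the first column of $\sigma$, so $q^{|\tau|}\leq q^L\leq e^{-1/5}$. Since also $\sum_\tau q^{|\tau|}\leq\Gamma$, it follows that
\[
\Pi:=\prod_{\tau\in\mathcal{T}(\sigma)}\big(1-q^{|\tau|}\big)^{-1}=O(1).
\]
Note that $\Pi$ is the sum of $q^{\text{total size}}$ over all multisets of elements of $\mathcal{T}(\sigma)$.

A multiset of order at least $4$ contains a submultiset of order at least $4$ with at most four members. By \eqref{eq:size}, the sum of $q^{\text{total size}}$ over the multisets of order at least $4$ is therefore at most
\[
q^{4r}(\Gamma+\Gamma^2+\Gamma^3+\Gamma^4)\,\Pi=O\big(q^{4\sigma_4}+q^{4\sigma'_4}\big).
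\]
Now multiply by $q^{|\sigma|-d}$ and sum over $\sigma$. Each staircase that we wish to count contributes at least $1$. By \eqref{eq:moment} with $m=4$ and by \eqref{eq:saddle}, the total is
\[
O\big(t^4q^{-d}P(q)\big)=O\big(d^{-2}\cdot d^{3/4}p(d)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We have $s(d)\geq s_{\leq 3}(d)$ by Lemma~\ref{lem:converse}. Conversely, let $E$ be a smooth staircase of size $d$. By Lemma~\ref{lem:few}, we can choose a direction in which $E$ has at most $(6d)^{1/3}$ distinct nonempty layers. Apply Proposition~\ref{prop:layer} in that direction. If the resulting multiset has order at most $3$, then $E$ is counted by $s_{\leq 3}(d)$. Otherwise it is counted in Lemma~\ref{lem:narrow} or in Lemma~\ref{lem:wide}. Hence $s(d)=s_{\leq 3}(d)+O(d^{-5/4}p(d))$, and Lemma~\ref{lem:main} gives the first formula. The other two follow from \eqref{eq:differences} and the asymptotic formula for $p(d)$.
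\end{proof}

We close with a limitation on the form that any formula for $S(q)$ can take.

\begin{cor}
The unit circle is a natural boundary for $S(q)$. In particular, $S(q)$ is not algebraic, and $s(d)$ satisfies no nontrivial linear recurrence with polynomial coefficients.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:asymptotic}, $S(q)$ has radius of convergence $1$, and its coefficients grow faster than any polynomial. So it is not rational. The P\'olya--Carlson theorem \cite{Ca21} states that a power series with integer coefficients and radius of convergence $1$ is either rational or has the unit circle as a natural boundary. Finally, a series that is algebraic, or whose coefficients satisfy such a recurrence, has only finitely many singularities.
\end{proof}

\end{document}
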